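\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\can}{\mathrm{can}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Sp}{Sp}
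\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spin}{Spin}

\title[Arason invariants and Peyre's complex]{Arason invariants and Peyre's complex for subgroups of exponent 2 of the Brauer group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11E72, 11E81, 14C25, 16K50, 16W10}
\keywords{Arason invariant, orthogonal involution, Brauer group, generic splitting field, Chow group}

\begin{document}

\begin{abstract}
Qu\'eguiner-Mathieu and Tignol showed that the homology $\cH_U$ of Peyre's complex is generated by an Arason invariant when $U$ is a quaternionic subgroup of order at most $8$ of the Brauer group. We consider all finite subgroups $U$ of exponent $2$. The quotient of $\cH_U$ by the Arason invariants of the orthogonal involutions that become split and hyperbolic over the generic splitting field of $U$ is bounded by an explicit vector space, which depends only on the position of the quaternion classes in $U$. The bound is attained generically. It follows that Arason invariants generate $\cH_U$ if $U$ is quaternionic of any order, or if $|U|\leq16$ with no condition on the indices, and that this fails for some groups of each order $2^n\geq32$. In the quaternionic case, involutions of degree $12$ suffice, and we determine all the systems of relations that their invariants can satisfy.
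\end{abstract}

\maketitle

\section{Introduction}

Arason~\cite{Ar} attached a cohomology class of degree $3$ to every quadratic form in $I^3F$, where $F$ is a field of characteristic not $2$. Through the Rost invariant, Bayer-Fluckiger and Parimala~\cite{BP} carried the construction over to hermitian forms. One obtains in this way an invariant $e_3(\sigma)\in H^3(F)/F^\times\cdot[A]$ for every orthogonal involution $\sigma$ with trivial discriminant and Clifford invariant on an algebra $A$ of even co-index. Here $H^3(F)$ stands for $H^3(F,\mathbb Q/\ZZ(2))$.

These invariants are a source of classes that die when Brauer classes are split. Let $U\subset\Br(F)$ be a finite subgroup, and let $F_U$ be its generic splitting field. Peyre~\cite{Pe1} studied the group
\[
\cH_U=\ker\bigl(H^3(F)\to H^3(F_U)\bigr)\big/F^\times\cdot U,
\]
which is the homology of the complex $F^\times\cdot U\to H^3(F)\to H^3(F_U)$, and identified it with the torsion in $\CH^2$ of a product of Severi--Brauer varieties. Call $U$ \emph{quaternionic} if all its elements have index at most $2$. For such a group of order $8$, Peyre proved $|\cH_U|\leq2$, and his work together with that of Sivatski~\cite{Si} shows that $\cH_U=0$ exactly when a quadratic extension splits $U$. Qu\'eguiner-Mathieu and Tignol~\cite[Th.~4.6]{QT} found the generator: it is $e_3(\sigma)$, for any involution $\sigma$ of degree $12$ with decomposition group $U$. They also computed the double $f_3(\sigma)$ of this invariant, see \cite[Th.~5.4]{QT} and~\cite{QT2}.

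For larger groups, $\cH_U$ need not be cyclic. Baek~\cite[Prop.~3.2]{Ba1} used the $\gamma$-filtration to show that it has rank $2^n-1-n-\binom n2$ for a generic quaternionic group of order $2^n$. Merkurjev, Neshitov and Zainoulline~\cite{MNZ} described the torsion in $\CH^2$ of a versal flag variety by means of quadratic forms invariant under the Weyl group, and related it to cohomological invariants. Explicit invariants of degree $3$ for algebras, and for tuples of algebras subject to linear relations, appear in \cite{GPT}, \cite{Me} and~\cite{Ba2}; many of them are Arason invariants of quadratic forms.

The purpose of this paper is to find out how far the theorem of \cite{QT} extends among the finite subgroups $U$ of exponent $2$. Let $\cA_U\subset\cH_U$ be the subgroup generated by the classes of the invariants $e_3(\sigma)$, where $(A,\sigma)$ becomes split and hyperbolic over $F_U$. Let $Z\subset U$ be the set of classes of index at most $2$. We say that a subset of $U$ is \emph{balanced} if every polynomial function $U\to\FF_2$ of degree at most $2$ sums to zero on it. The balanced subsets of $Z$ form a vector space $\cB(Z)$, and those that are stable under some nonzero translation span a subspace $\cP(Z)$. Our main result, Theorems~\ref{thm:main} and~\ref{thm:generic}, is that there is a surjective homomorphism
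\[
\cB(Z)/\cP(Z)\longrightarrow\cH_U/\cA_U,
\]
which is bijective when $U$ is generic among the groups with the same indices. Thus, the indices force $\cH_U=\cA_U$ if and only if $\cB(Z)=\cP(Z)$. This condition holds for every quaternionic group, and for every group of order at most $16$. The bound $16$ is optimal: for each $n\geq5$ there is a group of order $2^n$ with $\cH_U\neq\cA_U$.

The generators of $\cH_U$ are first described as cycles, in \S\ref{sec:borel}. In \S\ref{sec:cycle} we compute the cycle that corresponds to an Arason invariant. Suitable representations of products of symplectic groups then give the surjection, in \S\ref{sec:gen}. For quaternionic $U$ we obtain more: a surjection $\cB(U)\to\cH_U$ which maps each subgroup of order $8$ to the invariant of a degree $12$ involution (Theorem~\ref{thm:quat}). Generic groups are treated in \S\ref{sec:generic}, where the obstruction comes from $f_3$. Finally, we prove in \S\ref{sec:rel} that every subspace of $\cB(U)$ occurs as the kernel of $\cB(U)\to\cH_U$, and that the criterion of Peyre and Sivatski fails from order $16$ on.

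\subsection*{Notation}
All fields have characteristic different from $2$. We write $H^3(L/F)$ for the kernel of $H^3(F)\to H^3(L)$, and identify the $2$-torsion subgroup ${}_2H^3(F)$ with $H^3(F,\mu_2)$. The letter $U$ denotes a finite subgroup of ${}_2\Br(F)$, viewed as an $\FF_2$-vector space with dual $U^*$. For $u\in U$ we let $D_u$ be the division algebra in the class $u$, and $d_u$ its degree. The field $F_U$ is the function field of the product of the Severi--Brauer varieties of the $D_u$; by Amitsur's theorem, $U$ is the kernel of $\Br(F)\to\Br(F_U)$. We set
\[
Z_U=\{u\in U\mid d_u\leq2\}.
\]
For $u\in Z_U$, let $Q_u$ be the quaternion algebra in the class $u$, with canonical involution $\can$ and norm form $n_u$.

Our reference for involutions is \cite{KMRT}, and orthogonal sums $\boxplus$ are as in \cite[\S3.1]{QT}. We call an algebra with orthogonal involution $(A,\sigma)$ \emph{admissible} if $\deg A/\ind A$ is even, the discriminant is trivial, and the components of the Clifford algebra have their classes in $\{0,[A]\}$. Then $e_3(\sigma)$ is defined. It commutes with scalar extension, is unchanged by adding a hyperbolic summand, and is the classical invariant if $A$ is split. If $\xi\in H^3(F)$ represents it, then $f_3(\sigma)=2\xi$ lies in $F^\times\cdot[A]$. See \cite[\S2]{QT} for these facts. When
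\[
(A,\sigma)\in\boxplus_{i=1}^3(Q_{u_i},\can)\otimes(Q_{v_i},\can)\qquad\text{with }v_1+v_2+v_3=0,
\]
the group generated by the $u_i$ and $v_i$ is a \emph{decomposition group} of $(A,\sigma)$.

\section{Peyre's complex and varieties of Borel subgroups}\label{sec:borel}

In this section we write $\cH_U$ as a quotient of an explicit lattice, following the method used for versal flags in \cite{MNZ}. We then relate this lattice to balanced subsets.

\subsection{Known results}
By a \emph{Borel variety} we mean the variety $Y$ of Borel subgroups of a semisimple $F$-group of inner type. The group $\Lambda_Y=\Pic(Y_\sep)$ is the weight lattice, and the Weyl group $W$ acts on it. Let $\cL(\chi)$ be the line bundle on $Y_\sep$ with class $\chi$. In the natural exact sequence
\[
0\to\Pic Y\to\Lambda_Y\xrightarrow{\ \beta\ }\Br(F),
\]
the map $\beta$ sends a weight to the class of its Tits algebra~\cite{MT}. Put $U_Y=\beta(\Lambda_Y)$. We use the following results.

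\begin{enumerate}
\item[(F1)] There is an isomorphism
\[
\psi_Y\colon H^3(F(Y)/F)/F^\times\cdot U_Y\xrightarrow{\ \sim\ }\CH^2(Y)_\tors,
\]
see \cite[Th.~2.1]{Pe2} and also \cite{Ka}. It commutes with scalar extension and with pull-back along projections $Y'\times Y\to Y$. Restricting to the graph, one sees that it commutes with pull-back along any morphism $Y'\to Y$ of Borel varieties.
\item[(F2)] The group $K_0(Y)$ embeds in $K_0(Y_\sep)$, and it is generated by classes of the form $\ind\beta(\chi)\cdot[\cL(\chi)]$, see \cite{Pa}.
\item[(F3)] The group $\CH^2(Y_\sep)$ is torsion free, and the kernel of the product map $\Sym^2\Lambda_Y\to\CH^2(Y_\sep)$ is $(\Sym^2\Lambda_Y)^W$, see \cite{De}.
\item[(F4)] Let $E$ be a torsor under the split group $\Spin_{2s}$, $s\geq3$, with associated form $\varphi\in I^3F$. Then $H^3(F(E)/F)=\{0,e_3(\varphi)\}$, see \cite[Th.~9.10, p.~129]{GMS} and \cite[\S31.B]{KMRT}. The same holds for the Borel variety $E/B$, since $F(E)$ is purely transcendental over $F(E/B)$.
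\item[(F5)] We have $\cH_U=0$ if $U$ is generated by two quaternion classes, or by one class of index at most $4$; see \cite{Pe1}, \cite{Kar}, or \cite[\S1 and Th.~3.12]{QT}.
\end{enumerate}

We shall also use that an element of $\Sym^2\Lambda_Y$ lies in $\Sym^2\Pic Y$ if and only if, as a quadratic function, it takes integral values on $\Hom(\Pic Y,\ZZ)$.

\subsection{A lattice of generators}\label{sec:lattice}
For each nonzero $u\in U$, let $V_u$ be a symplectic $F$-space of dimension $d_u$. Let
\[
\widetilde G=\prod_{u\neq0}\Sp(V_u)\qquad\text{and}\qquad G=\widetilde G/U^*,
\]
where $\ell\in U^*$ acts on $V_u$ by $(-1)^{\ell(u)}$. The character group of the central subgroup $U^*$ is $U$.

A $G$-torsor $E$ over an extension $L$ of $F$ defines algebras with symplectic involution $(A_u,\tau_u)$ of degree $d_u$. The map $\phi_E\colon u\mapsto[A_u]$ is a homomorphism, namely the image of $E$ in $H^2(L,U^*)=\Hom(U,{}_2\Br(L))$. Conversely, every homomorphism $\phi\colon U\to\Br(L)$ with $\ind\phi(u)\mid d_u$ for all $u$ has the form $\phi_E$. Indeed, the algebra of degree $d_u$ in the class $\phi(u)$ has a symplectic involution. These algebras define a torsor under the adjoint group, and the obstruction to lifting it to $G$ vanishes because $\phi$ is additive.

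We fix a $G$-torsor $E$ over $F$ for which $\phi_E$ is the inclusion. Let $X_u$ be the Borel variety of $\Sp(D_u,\tau_u)$, and let $X=\prod_{u\neq0}X_u$. The weights of $V_u$ are denoted by $\pm y_{u,i}$, for $1\leq i\leq d_u/2$. The $y_{u,i}$ form a basis of $\Lambda_X$, we have $\beta(y_{u,i})=u$, and $(\Sym^2\Lambda_X)^W$ has the basis
\[
q_u=\sum_iy_{u,i}^2\qquad(u\neq0).
\]
We also set $X_0=\operatorname{Spec}F$ and $q_0=0$. Since a symplectic involution on a split algebra is hyperbolic, $X$ has a point over a field if and only if that field splits $U$. So $F(X)$ and $F_U$ have a common purely transcendental extension, and $\psi_X$ is an isomorphism $\cH_U\simeq\CH^2(X)_\tors$.

\begin{lem}\label{lem:tors}
Let $Y$ be a Borel variety such that $U_Y\subset U$ and $X_u$ is a direct factor of $Y$ for every $u\in U_Y$. Then $\CH^2(Y)_\tors$ is the image of $(\Sym^2\Pic Y)^W$.
\end{lem}

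\begin{proof}
Suppose $\beta(\chi)=u\neq0$. The universal flag in $V_u$ gives
\[
d_u[\cL(\chi)]=\sum_i\bigl([\cL(\chi+y_{u,i})]+[\cL(\chi-y_{u,i})]\bigr),
\]
and the line bundles on the right are defined over $F$. By (F2), $K_0(Y)$ is therefore generated by line bundles. Every element of $\CH^2(Y)$ is the second Chern class of an element of $K_0(Y)$, by \cite[Ex.~15.3.6]{Fu}. Hence $\Sym^2\Pic Y\to\CH^2(Y)$ is onto. The torsion subgroup is the kernel of the restriction to $Y_\sep$, so (F3) concludes the proof.
\end{proof}

Put $R=(\Sym^2\Pic X)^W$. Composing the map of the lemma with $\psi_X^{-1}$, we get a \emph{surjective} homomorphism
\[
c\colon R\to\cH_U.
\]

\begin{lem}\label{lem:R}
An element $m=\sum_{u\neq0}m_uq_u$, with $m_u\in\ZZ$, lies in $R$ if and only if
\begin{equation}\label{eq:R}
\sum_{\ell(u)=1}d_um_u\equiv0\pmod 8\qquad\text{for all }\ell\in U^*.
\end{equation}
\end{lem}

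\begin{proof}
Each $\lambda\in\Hom(\Pic X,\ZZ)$ extends to a map $\Lambda_X\to\frac12\ZZ$. There is an $\ell\in U^*$ with $2\lambda\equiv\ell\circ\beta\pmod2$, and every $\ell$ occurs. Modulo $\ZZ$, the value $q_u(\lambda)$ is $d_u/8$ if $\ell(u)=1$, and $0$ otherwise.
\end{proof}

\subsection{Balanced subsets}
We identify a subset of $U$ with its characteristic function $U\to\FF_2$. The sum of two subsets is thus their symmetric difference.

\begin{defi}
A subset $S\subset U$ is \emph{balanced} if $\sum_{u\in S}p(u)=0$ for every polynomial function $p\colon U\to\FF_2$ of degree at most $2$. It is \emph{periodic} if it is stable under translation by some nonzero $b\in U$. For $Z\subset U$, we let $\cB(Z)$ be the space of balanced subsets of $Z$, and $\cP(Z)$ the subspace spanned by the periodic ones.
\end{defi}

If $|U|=2^n$, then $\cB(U)$ is the Reed--Muller code of order $n-3$. Its dimension is $2^n-1-n-\binom n2$.

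For $m\in R$, let $S(m)\subset Z_U$ be the subset of even cardinality whose nonzero elements are the $u$ such that $d_u=2$ and $m_u$ is odd.

\begin{lem}\label{lem:word}
The map $m\mapsto S(m)$ is a homomorphism from $R$ onto $\cB(Z_U)$. Its kernel $R_0$ consists of the $\sum m_uq_u$ such that every $d_um_u$ is divisible by $4$ and $\sum_u\frac{d_um_u}4\,u=0$.
\end{lem}

\begin{proof}
Let $[\ell]\colon U\to\{0,1\}\subset\ZZ$ be the lift of $\ell\in U^*$. We have
\begin{equation}\label{eq:lift}
[\ell]+[\ell']-[\ell+\ell']=2[\ell][\ell'].
\end{equation}
Let $m\in R$. By \eqref{eq:R}, $\sum_u\frac{d_um_u}2[\ell](u)$ is divisible by $4$. By \eqref{eq:lift}, $\sum_u\frac{d_um_u}2[\ell](u)[\ell'](u)$ is then even. Since $d_um_u/2$ is odd exactly for the nonzero $u\in S(m)$, the set $S(m)$ is balanced. Additivity is clear, and the description of the kernel follows from \eqref{eq:R}.

Now let $S\in\cB(Z_U)$. By \eqref{eq:lift}, the map $\ell\mapsto\frac12\sum_{u\in S}[\ell](u)\bmod2$ is linear. It vanishes on the forms that are zero on $S$. Hence it is the evaluation at $\sum_{u\in T}u$, for some $T\subset S\setminus\{0\}$. Then $m=\sum_{u\in S}q_u+2\sum_{u\in T}q_u$ satisfies \eqref{eq:R}, and $S(m)=S$.
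\end{proof}

\begin{lem}\label{lem:code}
Let $U$ be an $\FF_2$-vector space of dimension $n$.
\begin{enumerate}
\item[(i)] The space $\cB(U)$ is spanned by the subgroups of order $8$.
\item[(ii)] If $n\leq4$, every nonempty balanced subset is periodic.
\item[(iii)] If $n\geq5$, there is a subset $Z$ with $16$ elements, containing $0$, such that $\cB(Z)=\{\emptyset,Z\}$ and $\cP(Z)=\{\emptyset\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A function $p$ sums to zero on every subgroup of order $8$ if and only if $p(u+v)+p(u)+p(v)+p(0)$ is biadditive, that is, if and only if $\deg p\leq2$. Take orthogonal spaces.

(ii) By (i), there is nothing to prove if $n\leq2$. If $n=3$ or $4$, the characteristic function of a balanced subset is affine, so it has a nonzero period.

(iii) In coordinates $z_1,\dots,z_n$, define $Z$ by
\[
z_5=z_1z_2+z_3z_4,\qquad z_i=0\ \text{ for }i>5.
\]
The first four coordinates identify $Z$ with $\FF_2^4$. The products $z_5z_i$, $i\leq4$, supply the four cubic monomials. So the polynomials of degree at most $2$ on $U$ restrict to all the polynomials of degree at most $3$ on $\FF_2^4$, and to no others. These are the functions with zero sum, hence $\cB(Z)=\{\emptyset,Z\}$. A period of $Z$ lies in $Z$, and its first four coordinates lie in the radical of the polar form of $z_1z_2+z_3z_4$. It is therefore zero.
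\end{proof}

\section{The Arason invariant as a torsion cycle}\label{sec:cycle}

Let $(A,\sigma)$ be admissible of degree $2s\geq6$, with $[A]=b\in U$. Then $d_b$ divides $s$. Let $Y_\sigma$ be the Borel variety of $\Spin(A,\sigma)$, and let $\pm x_1,\dots,\pm x_s$ be the weights of the vector representation. The group $(\Sym^2\Lambda_{Y_\sigma})^W$ is generated by
\[
\kappa=\tfrac12(x_1^2+\dots+x_s^2).
\]
The next proposition locates $e_3(\sigma)$ in the Chow group. For $b=0$ it is contained in the work of Garibaldi and Zainoulline~\cite[\S3]{GZ}.

\begin{prop}\label{prop:cycle}
Assume $d_b\leq4$, and let $Y=X_b\times Y_\sigma$. Then $\theta=\kappa-\frac s{d_b}q_b$ lies in $\Sym^2\Pic Y$, and its image in $\CH^2(Y)$ is $\psi_Y(e_3(\sigma))$.
\end{prop}

\begin{proof}
We show that both elements generate $\CH^2(Y)_\tors$, and that this group has order at most $2$. Note that $U_Y=\{0,b\}$, since $(A,\sigma)$ is admissible.

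Over $K=F(X_b)$, the involution $\sigma$ is adjoint to a form in $I^3K$. By (F4), we have $H^3(F(Y)/K)=\{0,e_3(\sigma)_K\}$. By (F5), we have $H^3(K/F)=F^\times\cdot b$. Therefore
\[
H^3(F(Y)/F)/F^\times\cdot b=\{0,e_3(\sigma)\}.
\]

It remains to treat $\theta$. If $b=0$, then $\Pic Y=\Lambda_Y$ and Lemma~\ref{lem:tors} applies directly. Suppose $b\neq0$, and let $\lambda\in\Hom(\Pic Y,\ZZ)$. If $\lambda$ is integral on $\Lambda_Y$, then $\kappa(\lambda)$ and $q_b(\lambda)$ are integers. Otherwise all the $\lambda(x_i)$ and $\lambda(y_{b,j})$ lie in $\frac12+\ZZ$, since $\beta(x_i)=\beta(y_{b,j})=b$. In that case
\[
\kappa(\lambda)\equiv s/8\qquad\text{and}\qquad q_b(\lambda)\equiv d_b/8\pmod\ZZ.
\]
It follows that $(\Sym^2\Pic Y)^W$ has the basis $\theta$, $\frac8{d_b}q_b$. The second element comes from $(\Sym^2\Pic X_b)^W$. Its image in $\CH^2(X_b)$ is torsion, hence zero by (F1) and (F5). By Lemma~\ref{lem:tors}, the image of $\theta$ generates $\CH^2(Y)_\tors$.
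\end{proof}

We apply this to involutions that come from representations. Let $M$ be a hyperbolic quadratic $F$-space of dimension $2s$ with an orthogonal action of $\widetilde G$. List its weights as $\pm\mu_1,\dots,\pm\mu_s$, and set
\[
\kappa(M)=\tfrac12\sum\mu_i^2,\qquad\omega(M)=\tfrac12\sum\mu_i.
\]
The action lifts to $\Spin(M)$ because $\widetilde G$ is simply connected, so $\omega(M)\in\Lambda_X$. Suppose that $U^*$ acts on $M$ through a character $b\in U$. Then $\beta(\mu_i)=b$ for all $i$, and the class of $\beta(\omega(M))$ modulo $b$ does not depend on the signs chosen for the $\mu_i$. Moreover $G$ acts on $\End M$ and preserves the adjoint involution. Twisting by $E$ gives an algebra with orthogonal involution $(A_M,\sigma_M)$.

\begin{cor}\label{cor:rep}
Assume that $s\geq3$, that $d_b$ divides both $4$ and $s$, and that $\beta(\omega(M))\in\{0,b\}$. Then $(A_M,\sigma_M)$ is admissible, $[A_M]=b$, and $(A_M,\sigma_M)$ is split and hyperbolic over $F_U$. The element $m=\kappa(M)-\frac s{d_b}q_b$ lies in $R$, and the class of $e_3(\sigma_M)$ in $\cH_U$ is $c(m)$.
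\end{cor}

\begin{proof}
The discriminant is trivial because $G$ is connected. A split Borel subgroup $B$ of $\widetilde G$ is mapped into a Borel $F$-subgroup $B'$ of the split group $\SO(M)$, by the fixed point theorem for split solvable groups. The resulting morphism $\widetilde G/B\to\SO(M)/B'$ is $G$-equivariant. Twisting it by $E$, we get a morphism $g\colon X\to Y_{\sigma_M}$ with $g^*x_i=\mu_i$, up to order and signs.

The maps $\beta$ commute with $g^*$. Hence $[A_M]=b$, and the components of the Clifford algebra have classes $\beta(\omega(M))$ and $\beta(\omega(M))+b$. The co-index $2s/d_b$ is even, so $(A_M,\sigma_M)$ is admissible. Over $F_U$, the class $b$ splits and $Y_{\sigma_M}$ has a point, since $X$ has one. So $\sigma_M$ becomes hyperbolic. For the last assertion, pull back the equation of Proposition~\ref{prop:cycle} along $X\to X_b\times Y_{\sigma_M}$.
\end{proof}

\section{Generators of the homology of Peyre's complex}\label{sec:gen}

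Recall that $\cA_U\subset\cH_U$ is generated by the classes of the $e_3(\sigma)$, for all admissible $(A,\sigma)$ that are split and hyperbolic over $F_U$. These classes make sense because $[A]\in U$. We first bound $\cH_U/\cA_U$ for arbitrary $U$, and then specialize to quaternionic groups.

\subsection{Subgroups of exponent 2}

\begin{thm}\label{thm:main}
For every finite subgroup $U\subset{}_2\Br(F)$, the rule $S(m)\mapsto c(m)$ defines a surjective homomorphism
\[
\Theta_U\colon\cB(Z_U)/\cP(Z_U)\longrightarrow\cH_U/\cA_U.
\]
In particular, $\cH_U=\cA_U$ if $U$ is quaternionic or if $|U|\leq16$.
\end{thm}

The proof rests on two constructions. The first produces quadratic forms, which are sums of norm forms and of trace forms; compare \cite{GPT}, \cite{Me} and~\cite{Ba2}. The second extends the degree $12$ sums of \cite{QT}.

\begin{lem}\label{lem:forms}
If $m\in R_0$, then $c(m)$ is the class of $e_3(\varphi)$ for some form $\varphi\in I^3F$ that is hyperbolic over $F_U$.
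\end{lem}

\begin{proof}
We may assume $U\neq0$. For each $u\neq0$ we define a hyperbolic representation $M_u$ on which $U^*$ acts trivially.

If $d_u=2$, let $M_u=V_u\otimes V_u$. Taking $\mu_1=2y_{u,1}$ and $\mu_2=0$, we find $\kappa(M_u)=2q_u$ and $\beta(\omega(M_u))=u$.

If $d_u=2k\geq4$, consider $\bigwedge^2V_u$ with the symmetric form induced by the symplectic form. Its nonzero weights are $\pm y_{u,i}\pm y_{u,j}$ for $i<j$, and their weight spaces span a hyperbolic subspace. Let $M_u$ be the orthogonal sum of $\bigwedge^2V_u$ and of a trivial representation carrying the negative of the form on the zero weight space. Taking $y_{u,i}\pm y_{u,j}$ for the nonzero $\mu$'s, we find $\kappa(M_u)=(k-1)q_u$ and $\beta(\omega(M_u))=\binom k2u$.

In both cases,
\[
\kappa(M_u)=a_uq_u\qquad\text{and}\qquad\beta(\omega(M_u))=\tfrac{d_ua_u}4\,u,
\]
where $a_u=2$ if $d_u=2$, and $a_u$ is odd otherwise.

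The group $U$ is split by an extension of $2$-power degree, so $\cH_U$ is killed by some $2^e$. As $4q_u\in R_0$, we may change $m$ by multiples of $2^{e+2}q_u$ without changing $c(m)$. We may therefore assume $m=\sum j_ua_uq_u$, with integers $j_u\geq2$. Let $M$ be the orthogonal sum of $j_u$ copies of each $M_u$. Then $\kappa(M)=m$, and $\beta(\omega(M))=0$ by Lemma~\ref{lem:word}. Apply Corollary~\ref{cor:rep} with $b=0$.
\end{proof}

\begin{lem}\label{lem:periodic}
Let $S\subset Z_U$ be nonempty, balanced, and stable under translation by $b\neq0$. Let $T\subset S$ be a set of representatives modulo $b$. There is an admissible
\[
(A,\sigma)\in\boxplus_{v\in T}(Q_v,\can)\otimes(Q_{v+b},\can),
\]
split and hyperbolic over $F_U$, such that the class of $e_3(\sigma)$ is $c(m)$ for some $m\in R$ with $S(m)=S$.
\end{lem}

\begin{proof}
Choose $\ell'\in U^*$ with $\ell'(b)=1$. Summing $\ell'$ over $S$ shows that $|T|$ is even. If $\ell(b)=0$, summing $\ell\ell'$ over $S$ gives $\sum_{v\in T}\ell(v)=0$. Hence $\sum_{v\in T}v\in\{0,b\}$. This excludes $|T|=2$, so $|T|\geq4$. Also $d_b\leq4$, because $b$ is a sum of two elements of $Z_U$.

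Let $V_0$ be a symplectic plane with trivial action, and put $y_{0,1}=0$. Let $M$ be the orthogonal sum of the hyperbolic spaces $V_v\otimes V_{v+b}$, for $v\in T$. The group $U^*$ acts on $M$ through $b$, and $s=2|T|$ is divisible by $4$. With the weights $y_{v,1}\pm y_{v+b,1}$ as the $\mu$'s, we get
\[
\kappa(M)=\sum_{u\in S}q_u\qquad\text{and}\qquad\beta(\omega(M))=\sum_{v\in T}v.
\]
So Corollary~\ref{cor:rep} applies, and $(A_M,\sigma_M)$ has the required decomposition by construction. Finally, $m=\sum_{u\in S}q_u-\frac s{d_b}q_b$ satisfies $S(m)=S$, since $s/d_b$ is even when $d_b=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The surjection $R\to\cH_U/\cA_U$ induced by $c$ vanishes on $R_0$, by Lemma~\ref{lem:forms}. It therefore factors through $\cB(Z_U)$, by Lemma~\ref{lem:word}. The induced map vanishes on $\cP(Z_U)$, by Lemma~\ref{lem:periodic}. If $Z_U=U$ or $|U|\leq16$, then $\cB(Z_U)=\cP(Z_U)$ by Lemma~\ref{lem:code}(i) and~(ii).
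\end{proof}

\subsection{Quaternionic subgroups}

\begin{thm}\label{thm:quat}
Let $U$ be a finite quaternionic subgroup of $\Br(F)$. There is a unique homomorphism
\[
\varepsilon_U\colon\cB(U)\to\cH_U
\]
that maps each subgroup $U'$ of order $8$ to the class of $e_3(\sigma)$, for every $(A,\sigma)$ of degree $12$ with decomposition group $U'$. It satisfies $\varepsilon_U(S(m))=c(m)$ for all $m\in R$, and it is surjective.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:word}, $R_0$ consists of the $2\sum j_uq_u$ with $\sum j_uu=0$. It is thus generated by the elements $2(q_u+q_v+q_{u+v})$, where $u$ and $v$ are nonzero and possibly equal. Apply Corollary~\ref{cor:rep} to $M_u\perp M_v\perp M_{u+v}$, with $M_0=0$. We find that $c$ maps such an element to the class of $e_3(\varphi)$, where $\varphi$ is Witt equivalent to a sum of forms similar to $n_u$, $n_v$ and $n_{u+v}$. This form is hyperbolic over every field that splits $u$ and $v$. By (F5), $e_3(\varphi)\in F^\times\cdot U$. Hence $c(R_0)=0$, and $c$ induces a surjection $\varepsilon_U\colon\cB(U)\to\cH_U$.

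Let $U'\subset U$ have order $8$, and write $U'=T\oplus\{0,b\}$ with $|T|=4$. Apply Lemma~\ref{lem:periodic} to $S=U'$. The summand indexed by $v=0$ is hyperbolic, and the other three form an algebra with involution of degree $12$ with decomposition group $U'$. Its Arason invariant represents $\varepsilon_U(U')$. Every involution with this decomposition group gives the same class, since its invariant generates $\cH_{U'}$ and $|\cH_{U'}|\leq2$, by \cite[Th.~4.6 and~3.13]{QT}. Uniqueness follows from Lemma~\ref{lem:code}(i).
\end{proof}

\subsection{Scalar extension and doubling}
We return to an arbitrary $U$. For an extension $L/F$, let $U_L$ be the image of $U$ in $\Br(L)$. For $S\subset U$, let $S_L$ be the set of elements of $U_L$ that have an odd number of preimages in $S$.

\begin{prop}\label{prop:ext}
If $U_L$ is quaternionic, then $c(m)_L=\varepsilon_{U_L}(S(m)_L)$ for all $m\in R$.
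\end{prop}

\begin{proof}
Use primes for the objects attached to $U_L$. For $w\neq0$, the variety $X'_w$ is the conic of $Q_w$. Let $u\neq0$ and $w=u_L$. We claim that there is a morphism $X'_w\to(X_u)_L$ under which $q_u$ pulls back to $\frac{d_u}2q'_w$.

If $w=0$, take any $L$-point of $X_u$. Otherwise, $(D_u,\tau_u)_L$ is the tensor product of $(Q_w,\can)$ and of the adjoint algebra of a quadratic space, with an orthogonal basis $v_1,\dots,v_{d_u/2}$. To a line $\Delta$ in a symplectic plane, associate the isotropic flag with terms $\operatorname{span}(v_1,\dots,v_i)\otimes\Delta$. This map is $\mathrm{PGL}_2$-equivariant, so it descends to the conic. It pulls each $y_{u,i}$ back to $y'_{w,1}$, which proves the claim.

We obtain a morphism $X'\to X_L$ that pulls $m$ back to $m'=\sum_u\frac{d_um_u}2q'_{u_L}$. By (F1), $c(m)_L=c'(m')$. Since $S(m')=S(m)_L$, Theorem~\ref{thm:quat} gives the result.
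\end{proof}

As $F^\times\cdot U$ is killed by $2$, doubling a representative defines a homomorphism
\[
f\colon\cH_U\to H^3(F).
\]
It commutes with scalar extension and maps the class of $e_3(\sigma)$ to $f_3(\sigma)$. If $U$ is quaternionic and $U'\subset U$ has order $8$, then \cite[Th.~5.4]{QT} states that
\begin{equation}\label{eq:f3}
f(\varepsilon_U(U'))=e_3\Bigl(\sum_{u\in U'}n_u\Bigr).
\end{equation}
This formula extends to all of $\cH_U$, for every $U$.

\begin{cor}\label{cor:double}
For all $m\in R$,
\[
f(c(m))=e_3\Bigl(\sum_{d_u=2}m_un_u\Bigr)+(-1)\cdot\sum_{d_u=4}m_uu.
\]
\end{cor}

\begin{proof}
The form on the right lies in $I^3F$ because the elements of $S(m)$ sum to zero. Both sides are additive in $m$. They lie in ${}_2H^3(F)$; for the left side, apply Lemma~\ref{lem:forms} to $2m$. If $U$ is quaternionic, both sides vanish on $R_0$, as $2I^3F\subset I^4F$. By \eqref{eq:f3}, they agree on $\sum_{u\in U'}q_u$ when $U'$ is a subgroup of order $8$. By Lemma~\ref{lem:code}(i), they agree everywhere.

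In general, every $u$ is a sum of quaternion classes, by Merkurjev's theorem. So $U$ becomes quaternionic over a field $L$ obtained by a finite tower of function fields of anisotropic Albert forms. Such forms are not Pfister neighbors, hence ${}_2H^3(F)$ injects into ${}_2H^3(L)$ by \cite[Satz~5.6]{Ar}. By the first case and the proof of Proposition~\ref{prop:ext}, we have $f(c(m))_L=e_3\bigl(\sum_u\frac{d_um_u}2n_{u_L}\bigr)$. This is the right side over $L$, since $e_3(2n_w)=(-1)\cdot w$.
\end{proof}

\section{Generic subgroups and the $f_3$ invariant}\label{sec:generic}

We now show that no bound in terms of the indices can be better than Theorem~\ref{thm:main}.

\begin{thm}\label{thm:generic}
Let $U\subset{}_2\Br(F)$ be a finite subgroup. There are an extension $\widetilde F/F$, a subgroup $\widetilde U\subset\Br(\widetilde F)$ and an index-preserving isomorphism $U\simeq\widetilde U$ such that $\Theta_{\widetilde U}$ is bijective. Thus
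\[
\cH_{\widetilde U}/\cA_{\widetilde U}\simeq\cB(Z_U)/\cP(Z_U).
\]
If $U$ is quaternionic, then $\varepsilon_{\widetilde U}$ is bijective as well.
\end{thm}

The point is that $f_3(\sigma)$ vanishes as soon as the single class $[A]$ is split. To show that other elements of $\cH_{\widetilde U}$ do not behave in this way, we specialize to the following examples.

\begin{lem}\label{lem:test}
Let $\overline U$ be an $\FF_2$-vector space of finite dimension $p+1\geq3$, and let $w\in\overline U$ be nonzero. Over some extension $L$ of $F$, one can identify $\overline U$ with a quaternionic subgroup of $\Br(L)$ in such a way that $f(\varepsilon_{\overline U}(S))\neq0$ for every balanced subset $S$ containing $w$.
\end{lem}

\begin{proof}
Over the rational function field $F(a_1,\dots,a_p,b_1,\dots,b_p)$, the $p^2$ quaternion classes $(a_i,b_j)$ are linearly independent. Let $k$ be the generic splitting field of the group of all $\sum\lambda_{ij}(a_i,b_j)$ with $\sum\lambda_{ii}=0$. By Amitsur's theorem, $w_0=(a_1,b_1)_k$ is nonzero. For $x,z\in\FF_2^p$, write $a^x$ and $b^z$ for the corresponding monomials. Over $k$ we have
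\[
(a^x,b^z)=(x\cdot z)\,w_0.
\]
In particular, $a^x$ is not a square in $k$ if $x\neq0$.

Let $L=k(t)$. The homomorphism
\[
\FF_2^p\times\FF_2\to\Br(L),\qquad(x,\lambda)\mapsto(a^x,t)+\lambda w_0,
\]
is injective, as one sees from the residue at $t$. Its image is quaternionic: if $x\neq0$, the image of $(x,\lambda)$ is $(a^x,tb^z)$ for any $z$ with $x\cdot z=\lambda$. Identify $\overline U$ with this image, so that $w=w_0$. We claim that for $S\in\cB(\overline U)$,
\[
f(\varepsilon_{\overline U}(S))=
\begin{cases}(t)\cdot w&\text{if }w\in S,\\0&\text{if }w\notin S.\end{cases}
\]
This proves the lemma, since $(t)\cdot w$ has residue $w\neq0$. Both sides are additive in $S$, so we may assume that $S$ is a subgroup of order $8$.

Suppose $w\notin S$. On $S$, the coordinate $\lambda$ is then a linear function of $x$, say $\lambda=x\cdot z$. So $L(\sqrt{tb^z})$ splits $S$. By corestriction, $H^3(L_S/L)$ is killed by $2$, and therefore $f(\varepsilon_{\overline U}(S))=0$.

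Suppose $w\in S$. Then $S$ consists of $0$, $w$, and the classes $v_i$ and $v_i+w$ for $i=1,2,3$, where $v_i=(a^{x_i},t)$ and $x_1+x_2+x_3=0$. Choose $z_i$ with $x_i\cdot z_i=1$. In the Witt ring,
\[
n_{v_i+w}-n_{v_i}=\langle1,-a^{x_i}\rangle\langle t,-tb^{z_i}\rangle=\langle t\rangle n_w.
\]
Hence $\sum_{u\in S}n_u=\langle1,t,t,t\rangle n_w+2(n_{v_1}+n_{v_2}+n_{v_3})$. The last term lies in $I^4L$, so \eqref{eq:f3} gives $f(\varepsilon_{\overline U}(S))=(t)\cdot w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Embed the group $G$ of \S\ref{sec:lattice} in some $\GL_N$. Let $\widetilde F=F(\GL_N/G)$, let $\widetilde E$ be the generic fiber of $\GL_N\to\GL_N/G$, and put $\tilde u=\phi_{\widetilde E}(u)$.

We first recall the usual specialization argument, as in \cite[\S2]{MNZ}. Let $L/F$ be an extension, and let $\phi\colon U\to\Br(L)$ be a homomorphism with $\ind\phi(u)\mid d_u$ for all $u$. Then $\phi$ comes from a $G$-torsor over $L$, which is the fiber at some $L$-point of $\GL_N/G$. The completed local ring of $(\GL_N/G)_L$ at this point is $L[[t_1,\dots,t_r]]$. Over this ring the torsor is constant, by Hensel's lemma. We thus get an $F$-embedding
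\begin{equation}\label{eq:spec}
\widetilde F\hookrightarrow\widehat L=L(\!(t_1)\!)\cdots(\!(t_r)\!)\qquad\text{with}\qquad\tilde u_{\widehat L}=\phi(u)_{\widehat L}\ \text{ for all }u.
\end{equation}
Scalar extension from $L$ to $\widehat L$ preserves indices and is injective on $H^3$.

By construction, $\ind\tilde u$ divides $d_u$. Taking for $\phi$ the inclusion of $U$ in $\Br(F)$, we see that $\ind\tilde u=d_u$. So $u\mapsto\tilde u$ is an index-preserving isomorphism onto a subgroup $\widetilde U$. We use it to identify subsets of $U$ and of $\widetilde U$. From now on, $c$ and $f$ refer to $\widetilde U$.

\smallskip
\emph{Claim. Let $m\in R$ and $b\in U$ satisfy $f(c(m))\in\widetilde F^\times\cdot\tilde b$. If $b=0$, then $S(m)$ is empty. If $b\neq0$, then $S(m)$ is stable under translation by $b$.}
\smallskip

Let $\overline U=U/\{0,b\}$, and let $\overline S$ be the set of elements of $\overline U$ with an odd number of preimages in $S(m)$. In both cases, the claim says that $\overline S$ is empty. Suppose it is not. Since $\overline S$ is balanced, we have $\dim\overline U\geq3$, and $\overline S$ contains some $w\neq0$. Embed $\overline U$ in $\Br(L)$ as in Lemma~\ref{lem:test}, and apply \eqref{eq:spec} to the composite map $U\to\overline U\to\Br(L)$. The field $\widehat L$ splits $\tilde b$, so $f(c(m))_{\widehat L}=0$. On the other hand, Proposition~\ref{prop:ext}, applied to $\widehat L/\widetilde F$ and to $\widehat L/L$, yields
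\[
f(c(m))_{\widehat L}=f(\varepsilon_{\overline U}(\overline S))_{\widehat L}\neq0.
\]
This contradiction proves the claim.

The case $b=0$ shows that $c(m)=0$ implies $S(m)=\emptyset$. In particular, $\varepsilon_{\widetilde U}$ is injective if $U$ is quaternionic. Now suppose $c(m)\in\cA_{\widetilde U}$. Since $c$ is onto, we may write $c(m)=\sum_jc(m_j)$, where $c(m_j)$ is the class of the Arason invariant of some admissible $(A_j,\sigma_j)$ with $[A_j]\in\widetilde U$. Then
\[
f(c(m_j))=f_3(\sigma_j)\in\widetilde F^\times\cdot[A_j],
\]
so $S(m_j)\in\cP(Z_U)$ by the claim. As $c(m-\sum m_j)=0$, we get $S(m)=\sum S(m_j)\in\cP(Z_U)$. Hence $\Theta_{\widetilde U}$ is injective.
\end{proof}

\begin{cor}\label{cor:32}
For every field $F$ and every $n\geq5$, there are an extension $L/F$ and a subgroup $U\subset{}_2\Br(L)$ of order $2^n$, with all indices at most $4$, such that $\cA_U$ has index $2$ in $\cH_U$.
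\end{cor}

\begin{proof}
Let $Z\subset\FF_2^n$ be as in Lemma~\ref{lem:code}(iii). By Theorem~\ref{thm:generic}, it suffices to embed $\FF_2^n$ in the Brauer group of an extension of $F$, so that each $u\neq0$ has index $d(u)$, where $d(u)=2$ if $u\in Z$ and $d(u)=4$ otherwise.

For each $u\neq0$, take a tensor product $A_u$ of quaternion algebras, of degree $d(u)$, with all slots independent indeterminates over $F$. For $T\subset\FF_2^n\setminus\{0\}$, the algebra $A_T=\bigotimes_{v\in T}A_v$ is a division algebra. The classes $[A_T]$ with $\sum_{v\in T}v=0$ form a group $N$. Over its generic splitting field, the map $u\mapsto[A_u]$ is additive. By the index reduction formula of Schofield and Van den Bergh~\cite{SV}, the index of $A_u$ over this field is
\[
\min_{\nu\in N}\ind([A_u]+\nu)=\min\Bigl\{\prod_{v\in T}d(v)\Bigm|\sum_{v\in T}v=u\Bigr\}=d(u).\qedhere
\]
\end{proof}

\begin{rem}
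The proof of Theorem~\ref{thm:generic} does not use that the $\sigma_j$ become hyperbolic. So the missing class in Corollary~\ref{cor:32} is not reached even if one allows all admissible $(A,\sigma)$ such that $[A]\in U$ and $e_3(\sigma)$ vanishes over $L_U$. By Corollary~\ref{cor:double}, this class can be chosen so that its image under $f$ is $e_3(\sum\pm n_u)$, where $u$ runs over the fifteen classes of index $2$.
\end{rem}

\section{Relations between Arason invariants of degree 12 involutions}\label{sec:rel}

Let $U$ be quaternionic. By Theorem~\ref{thm:quat}, if a family of subgroups of order $8$ covers each element of $U$ an even number of times, then the corresponding Arason invariants sum to zero in $\cH_U$. By Theorem~\ref{thm:generic}, there are no other relations in the generic case. We conclude by showing that further relations can be imposed at will, and that they need not come from quadratic splitting fields.

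\begin{thm}\label{thm:kernel}
Let $F$ be a field, $n\geq3$, and let $N$ be any subspace of $\cB(\FF_2^n)$. Over some extension $L$ of $F$, one can identify $\FF_2^n$ with a quaternionic subgroup $U\subset\Br(L)$ such that $\ker\varepsilon_U=N$. If $n\geq4$, one can also arrange that no subgroup of order $8$ of $U$ is split by a quadratic extension.
\end{thm}

For $N=\cB(\FF_2^n)$ and $n\geq4$, we get a group with $\cH_U=0$ in which no three independent quaternion algebras have a common quadratic subfield. The proof requires a way of killing prescribed classes in $H^3$ with control modulo $F^\times\cdot U$.

\begin{lem}\label{lem:kill}
Let $\eta_1,\dots,\eta_k\in{}_2H^3(F)$. There is an extension $L/F$ such that $\Br(F)\to\Br(L)$ is injective and, for every finite subgroup $U\subset{}_2\Br(F)$, the kernel of
\[
H^3(F)/F^\times\cdot U\to H^3(L)/L^\times\cdot U
\]
is generated by the classes of $\eta_1,\dots,\eta_k$.
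\end{lem}

\begin{proof}
By induction we may assume $k=1$. By the theorem of Merkurjev--Suslin and Rost, $\eta_1=e_3(\varphi)$ for some $\varphi\in I^3F$, which we take of dimension at least $6$. Let $Y$ be a torsor under a split spin group with associated form $\varphi$, and let $L=F(Y)$. By (F4), $H^3(L/F)=\{0,\eta_1\}$. The variety $Y_\sep$ has trivial Picard group and only constant units. Hence $\Br(F)\to\Br(L)$ is injective, and there is a split exact sequence
\begin{equation}\label{eq:div}
1\to F^\times\to L^\times\to\Div Y\to0.
\end{equation}

Let $D$ be a central division $F$-algebra, and let $y$ be a prime divisor of $Y$ such that $F(y)$ splits $D$. We first show that $y$ is the divisor of a reduced norm of $D_L$.

Let $P$ be the Severi--Brauer variety of $D$. The Tits algebras of $Y/B$ are split. So by Panin's theorem~\cite{Pa}, $K_0((Y/B)\times P)$ is generated as a $K_0(P)$-module by the line bundles $\cL(\chi)$, and these become trivial on $Y$. The pull-back to $K_0(Y\times P)$ is onto, since $B$ is split solvable. Hence $K_0(P)\to K_0(Y\times P)$ is onto. By Quillen's decomposition of the $K$-theory of Severi--Brauer schemes~\cite[\S8]{Qu}, the map $K_0(D)\to K_0(D\otimes F[Y])$ is onto as well. Therefore $K_0(D\otimes F[Y])\to K_0(D_L)$ is injective.

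By the localization sequence, $K_1(D_L)$ now surjects onto the Grothendieck group of finitely generated $D\otimes F[Y]$-modules that are torsion over $F[Y]$. Localizing at the prime divisors $y'$, we get a surjection
\[
K_1(D_L)\to\bigoplus_{y'}K_0(D_{F(y')})=\bigoplus_{y'}\ind(D_{F(y')})\,\ZZ\subset\Div Y.
\]
This map sends $g$ to the divisor of $\Nrd(g)$. Its image contains $y$, as required.

Now let $\xi\in H^3(F)$ be such that $\xi_L$ is the image of some $\gamma\in L^\times\otimes U$. Write the image of $\gamma$ in $\Div Y\otimes U$ as a finite sum $\sum_yy\otimes u_y$. The residue of $\xi_L$ at $y$ is zero, so $F(y)$ splits $u_y$. By the above, $y$ is the divisor of a reduced norm $g_y$ of $(D_{u_y})_L$, and then $(g_y)\cdot u_y=0$. By \eqref{eq:div}, the element $\gamma-\sum g_y\otimes u_y$ lies in $F^\times\otimes U$. It has the same image $\xi_L$ as $\gamma$. Hence $\xi\in F^\times\cdot U+\{0,\eta_1\}$.
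\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
By Lemma~\ref{lem:test} and Theorem~\ref{thm:generic}, we may extend $F$ and assume that $U=\FF_2^n$ is a quaternionic subgroup of $\Br(F)$ with $\varepsilon_U$ bijective. All the extensions below are injective on Brauer groups, and $\varepsilon_U$ commutes with them by Proposition~\ref{prop:ext}.

Let $S_1,\dots,S_k$ be a basis of $N$, and let $\xi_j\in H^3(F)$ represent $\varepsilon_U(S_j)$. Then $2\xi_j\in F^\times\cdot U$. Applying Lemma~\ref{lem:kill} to the classes $2\xi_j$, we may assume that $2\xi_j=0$, while $\varepsilon_U$ is still injective.

Let $u_1,\dots,u_n$ be a basis of $U$, and let $K=F(t_{ij})$ be a rational function field in $nk$ variables. By specialization, $H^3(F)/F^\times\cdot U$ injects into $H^3(K)/K^\times\cdot U$. So $\varepsilon_U$ is injective over $K$. Let $L/K$ be the extension given by Lemma~\ref{lem:kill} for the classes
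\[
\eta_j=\xi_j+\sum_{i=1}^n(t_{ij})\cdot u_i\in{}_2H^3(K).
\]
Since $\eta_j$ represents $\varepsilon_U(S_j)$, the kernel of $\varepsilon_U$ over $L$ is $N$.

Finally, assume $n\geq4$. Let $U'\subset U$ have order $8$, and let $\xi\in H^3(F_{U'}/F)$ represent $\varepsilon_U(U')$. Suppose a quadratic extension of $L$ splits $U'$. Then $\cH_{U'_L}=0$ by Peyre's theorem (see \cite[Th.~3.13]{QT}), so $\xi_L\in L^\times\cdot U'$. Lemma~\ref{lem:kill}, applied to $U'$, gives a subset $J\subset\{1,\dots,k\}$ such that
\[
\xi_K+\sum_{j\in J}\eta_j\in K^\times\cdot U'.
\]
If $J$ contains some $j$, the residues at $t_{1j},\dots,t_{nj}$ show that $u_1,\dots,u_n\in U'$. This is impossible, since $n\geq4$. If $J$ is empty, then $\varepsilon_U(U')=0$ over $K$, contrary to injectivity. So no quadratic extension of $L$ splits $U'$.
\end{proof}

\end{document}
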